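\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sppt}{Sppt}
\DeclareMathOperator{\dom}{dom}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DF}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Distribution Theory for Diffusions on Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Rogers--Strichartz structure theorem for distributions from post-critically finite
fractals to every Feller diffusion whose mean displacement satisfies a Dini condition, and in
particular to all generalized Sierpinski carpets. The representation preserves the order of the
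distribution and is supported in any given neighborhood of its support. The main step is a linear
partition of functions that loses no smoothness. We show that the Dini condition is sharp, as is
the number of additional Laplacians needed for a representation by continuous functions.
\end{abstract}

\maketitle

\section{Introduction}

A diffusion on a metric space has a generator $\Delta$, and one calls a function smooth if every
power of $\Delta$ takes it to a continuous function. On fractals these functions generally fail to
form an algebra~\cite{BST}, so neither they nor the distributions dual to them can be localized by
multiplying by a bump function. Rogers and Strichartz~\cite{RS} nonetheless built a theory of
distributions on fractafolds based on post-critically finite (p.c.f.) fractals, and on products of
such fractals. Their main structure theorem writes every distribution as
$\sum\Delta^{m_j}\nu_j$ with measures $\nu_j$, or as $\sum\Delta^{m_j+1}f_j$ with continuous
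functions $f_j$.

Their substitute for a partition of unity is a theorem of Rogers, Strichartz and
Teplyaev~\cite{RST}, which is also used in the later work on pseudo-differential
operators~\cite{IRS}. It cuts off a smooth function by matching its jets at the finitely many
boundary points of a cell. This procedure is nonlinear, and it is unavailable on an infinitely
ramified set such as the Sierpinski carpet. A second method in~\cite{RST} applies under sub-Gaussian
heat kernel bounds, but only to functions of the form $e^{t\Delta}f$ with $t>0$. Distributions on
Dirichlet spaces are also studied in~\cite{KP}, using rapidly decreasing test functions in place of
compactly supported ones. We know of no earlier result that partitions arbitrary smooth functions on
the carpet, or that partitions them linearly on the gasket.

Here we do both, for any diffusion that has a weak Feller property and whose mean displacement
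$\rho(t)$ in time $t$ locally satisfies $\int_0^1\rho(t)\,dt/t<\infty$. No self-similarity,
symmetry, volume doubling or heat kernel is required. We write the identity as a locally finite sum
of localized linear operators, each bounded on $\dom(\Delta^k)$ for all $k$ simultaneously
(Theorem~\ref{partition}). This leads to our structure theorem (Theorem~\ref{structure}). Besides
applying to many more spaces than that of~\cite{RS}, it places all terms in a prescribed
neighborhood of the support of the distribution, and it identifies the distributions of order at
most $m$ as exactly those of the form $\Delta^m\nu+\sigma$ with measures $\nu$ and $\sigma$. If
there is a symmetric heat kernel that is locally $O(t^{-a})$, these may also be written
$\Delta^{m+n}f+g$ with $f$ continuous, $g$ smooth and $n=\lfloor a\rfloor+1$. The consequences for
carpets and p.c.f.\ fractafolds are in Corollaries~\ref{carpet} and~\ref{pcf}. The last section shows
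that $n$ cannot be lowered (Theorem~\ref{sharpn}), and that without the Dini condition a nonzero
distribution can have empty support (Theorem~\ref{sharpdini}).

Several of the ideas we use come from elsewhere. Alternately smoothing and truncating on shrinking
neighborhoods is the idea of~\cite[Section~2]{RST}. The operator in Lemma~\ref{para} is a variant of
Bony's paraproduct~\cite{Bony}; semigroup versions may be found in~\cite{BCF}. The one-sided
reproducing formula with vanishing moments follows Rychkov~\cite{Ry}, and the chaining of exit times
is familiar from~\cite{BB}. Once a partition is available, the Hahn--Banach argument that produces
measures is the classical one of Schwartz~\cite{Sch}.

\section{Setting}

Let $(X,d)$ be a locally compact separable metric space. For compact $K$ put
$K^r=\{x:d(x,K)\le r\}$, which is compact for small $r$. We write $\|\cdot\|$ for the supremum norm,
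$t_j=2^{-j}$, and $O(t^\infty)$ for a quantity that is $O(t^N)$ as $t\to0$ for every $N$. The letter
$\eta$ always denotes a continuous, compactly supported function with values in $[0,1]$. Measures
may be signed.

\subsection*{The Diffusion}
Let $(Y_t,\PP_x)_{x\in X}$ be a strong Markov process with continuous paths in the one-point
compactification $X\cup\{\infty\}$, where $\infty$ is absorbing. Functions vanish at $\infty$, we set
$d(x,\infty)=\infty$, and $P_tf(x)=\EE_xf(Y_t)$. The mean displacement on a compact set $K$ is
\[
 \rho_K(t)=\sup_{x\in K}\,\sup_{s\le t}\,\EE_x\bigl[1\wedge d(x,Y_s)\bigr].
\]
Except in Theorem~\ref{sharpdini}, we always make two assumptions.
\begin{itemize}
\item[(F)] $P_t$ maps $C_c(X)$ into $C(X)$ for each $t$.
\item[(D)] $\int_0^1\rho_K(t)\,dt/t<\infty$ for each compact $K$.
\end{itemize}
Since $\rho_K$ is nondecreasing and at most $1$, (D) gives
\begin{equation}\label{dini}
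 \sum_{j\ge0}\rho_K(st_j)\le C(1+\log^+s),\qquad
 \rho_K(t)\log\frac1t\le2\int_t^{\sqrt t}\rho_K(s)\frac{ds}s\to0\quad(t\to0).
\end{equation}
In particular $P_tf\to f$ locally uniformly when $f$ is bounded and continuous.

Let $\tau_r=\inf\{t:d(Y_0,Y_t)\ge r\}$. For a bounded, rapidly decreasing $w\ge0$ on $[0,\infty)$
define
\[
 q_K(t,r)=\sup_{x\in K}\PP_x(\tau_r\le t),\qquad
 \epsilon_{K,w}(t,r)=\int_0^\infty w(s)\,q_K(ts,r)\,ds.
\]

\begin{lemma}\label{exit}
Let $K$ be compact.
\begin{itemize}
\item[(a)] For fixed $r>0$, both $q_K(t,r)$ and $\epsilon_{K,w}(t,r)$ are $O(t^\infty)$.
\item[(b)] There is a summable sequence $\delta_j>0$ such that $\epsilon_{K,w}(t_j,\delta_j)\to0$
for every $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r_0\le1$ with $L=K^{2r_0}$ compact, and put $\rho=\rho_L$. Let $x\in K^{r_0}$ and
$r\le r_0$. On the event $\tau_r\le t$ we have
$r\le(1\wedge d(x,Y_t))+(1\wedge d(Y_{\tau_r},Y_t))$, so the strong Markov property yields
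\begin{equation}\label{maximal}
 \PP_x(\tau_r\le t)\le2\rho(t)/r.
\end{equation}
A continuous path that travels a distance $r$ from $K$ by time $t$ makes $n$ successive
displacements of size $r/n$, each beginning in $K^{r_0}$ and lasting at most $t$. Hence
$q_K(t,r)\le(2n\rho(t)/r)^n$. With $n=\lceil N\log_2(1/t)\rceil$ this is at most $2^{-n}\le t^N$ for
small $t$, by~\eqref{dini}. The bound for $\epsilon_{K,w}$ follows by splitting the integral at
$s=t^{-1/2}$, and larger $r$ are covered by monotonicity.

The sequence $b_j=t_j+\sum_{i\ge0}2^{-i}\rho(2^it_j)$ is summable by~\eqref{dini}, so there is a
summable $\delta_j$ with $b_j/\delta_j\to0$. For $s\le2^i$ and large $j$, \eqref{maximal} gives
$q_K(st_j,\delta_j)\le2^{i+1}b_j/\delta_j$. Now (b) follows by dominated convergence.
\end{proof}

\subsection*{The Laplacian}
Let $U$ be open and $u,f\in C(U)$. We write $\Delta u=f$ if $t^{-1}(P_tv-v)\to f$ uniformly near each
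point of $U$ as $t\to0$, where $v$ is a bounded Borel function equal to $u$ near that point. By
Lemma~\ref{exit}(a) the choice of $v$ does not matter, so the definition is local. For a Dirichlet
form it gives the usual weak Laplacian (Lemma~\ref{weak}). Let $C^k(U)$ consist of those $u$ for
which $\Delta u,\dots,\Delta^ku$ exist in this sense. The \emph{smooth} functions are
$C^\infty(U)=\bigcap_kC^k(U)$, topologized by the seminorms
\[
 |u|_{k,K}=\max_{l\le k}\,\sup_K|\Delta^lu|,\qquad K\subset U\text{ compact}.
\]
We write $|u|_k$ when the supremum is over all of $X$.

\begin{lemma}\label{dynkin}
Let $u\in C^1(U)$, let $V$ be open with compact closure in $U$, and let $\tau$ be the exit time from
$V$. For $x\in V$,
\begin{equation}\label{dynkinformula}
 \EE_xu(Y_{t\wedge\tau})-u(x)=\EE_x\int_0^{t\wedge\tau}\Delta u(Y_s)\,ds.
\end{equation}
If $v$ and $g$ are bounded Borel functions equal to $u$ and $\Delta u$ on $\overline V$, then
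\begin{equation}\label{localdynkin}
 \Bigl|P_tv(x)-u(x)-\int_0^tP_sg(x)\,ds\Bigr|\le\bigl(2\|v\|+t\|g\|\bigr)\PP_x(\tau\le t).
\end{equation}
Moreover $\Delta$ is closed under locally uniform convergence.
\end{lemma}

\begin{proof}
Take $\tilde u\in C_c(U)$ equal to $u$ near $\overline V$. Let $h=t/n$ and let $\tau^{(n)}$ be the
least multiple of $h$ that is at least $t\wedge\tau$. By the Markov property,
\[
 \EE_x\tilde u(Y_{\tau^{(n)}})-u(x)
 =\sum_{i<n}\EE_x\bigl[1_{\{ih<\tau\}}(P_h\tilde u-\tilde u)(Y_{ih})\bigr].
\]
Since $P_h\tilde u-\tilde u=h\Delta u+o(h)$ uniformly on $\overline V$, letting $n\to\infty$
proves~\eqref{dynkinformula}. Replacing $t\wedge\tau$ by $t$ has an effect only when $\tau\le t$,
which gives~\eqref{localdynkin}. If $u_n\to u$ and $\Delta u_n\to f$ locally uniformly,
then~\eqref{localdynkin} holds in the limit with $v=\eta u$ and $g=\eta f$, where $\eta\in C_c(U)$ is
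$1$ on $\overline V$. Dividing by $t$ and using Lemma~\ref{exit}(a) shows that $\Delta u=f$.
\end{proof}

\subsection*{Mollifiers}
For $\psi\in L^1(0,\infty)$ define
\[
 \psi[t]f=\int_0^\infty\psi(s)P_{ts}f\,ds.
\]
Then $\|\psi[t]f\|\le\|\psi\|_1\|f\|$ and $\psi[t]\kappa[t]=(\psi*\kappa)[t]$. Let $\mathcal B$ be the
space of bounded $f$ such that $P_sf$ is continuous for all $s\ge0$. It contains $C_c(X)$ and is
preserved by each $\psi[t]$. Let $\mathcal S_+$ be the Schwartz functions on $\mathbb R$ that vanish
on $(-\infty,0]$. Applying $P_h$ to $\psi[t]f$ translates $\psi$ by $h/t$. Thus for
$\psi\in\mathcal S_+$ and $f\in\mathcal B$ the function $\psi[t]f$ is smooth, with
\begin{equation}\label{derivs}
 \Delta^k\psi[t]f=(-t)^{-k}\psi^{(k)}[t]f.
\end{equation}
Similarly the resolvent $G=\int_0^\infty e^{-s}P_s\,ds$ satisfies $\Delta Gf=Gf-f$ for
$f\in\mathcal B$. By Lemma~\ref{exit}(a), for rapidly decreasing $\psi$ and fixed $r$,
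\begin{equation}\label{offdiag}
 \sup_K|\psi[t]f|=O(t^\infty)\|f\|\qquad\text{if $f=0$ on $K^r$.}
\end{equation}

Put $\psi_0=\psi$ and $\psi_{l+1}(s)=\int_s^\infty\psi_l$, so that
$\psi_{l+1}(0)=\frac1{l!}\int s^l\psi(s)\,ds$. The next lemma says that mollifiers almost commute
with $\Delta$, and almost obey Taylor's formula, on functions that are only defined locally.

\begin{lemma}\label{taylor}
Given $\psi\in\mathcal S_+$ and $k$, there is a rapidly decreasing $w$ with the following property.
If $u\in C^k(U)$ and $\eta\in C_c(U)$ is $1$ on $K^r$, then on $K$
\begin{align}
 t^k\Delta^k\psi[t](\eta u)&\approx t^k\psi[t](\eta\Delta^ku),\label{commute}\\
 \psi[t](\eta u)&\approx\sum_{l<k}\psi_{l+1}(0)\,t^l\Delta^lu+t^k\psi_k[t](\eta\Delta^ku),
 \label{expand}
\end{align}
with errors at most $\epsilon_{K,w}(t,r)\sum_{l\le k}t^l\|\eta\Delta^lu\|$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the restriction of a Schwartz function to $[0,\infty)$, let $l<k$ and let $x\in K$.
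Write~\eqref{localdynkin} for $\Delta^lu$ at time $ts$, with $V$ the open ball of radius $r$ about
$x$. Integrating against $\kappa'(s)\,ds$ and then integrating by parts gives
\[
 \bigl|\kappa'[t](\eta\Delta^lu)+\kappa(0)\Delta^lu+t\kappa[t](\eta\Delta^{l+1}u)\bigr|
 \le\epsilon_{K,w}(t,r)\bigl(\|\eta\Delta^lu\|+t\|\eta\Delta^{l+1}u\|\bigr)
\]
at $x$, where $w=(2+s)|\kappa'|$. Multiply by $t^l$ and use this for $l=0,\dots,k-1$ in turn. The
choice $\kappa=\psi^{(k-1-l)}$ and~\eqref{derivs} give~\eqref{commute}, while $\kappa=\psi_{l+1}$
gives~\eqref{expand}.
\end{proof}

Every sequence is the moment sequence of a function in $\mathcal S_+$~\cite{Du}. We fix a real
$\theta\in\mathcal S_+$ with $\int\theta=1$ and $\int s^l\theta=0$ for all $l\ge1$, and set
\[
 Q_0=0,\qquad Q_j=\theta[t_j]\ \ (j\ge1),\qquad A_j=Q_{j+1}+Q_j,\qquad D_j=Q_{j+1}-Q_j.
\]
For $j\ge1$ we have $A_j=\alpha[t_j]$ and $D_j=\beta[t_j]$, where $\alpha(s)=2\theta(2s)+\theta(s)$ and
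$\beta(s)=2\theta(2s)-\theta(s)$. All moments of $\beta$ vanish, so every $\beta_l$ is in
$\mathcal S_+$. Also $\sum_{j<J}A_jD_j=Q_J^2$.

\subsection*{Heat Kernels}
To represent distributions by functions we need a reference measure. The following assumption, in
which $a>0$, is made only where stated.
\begin{itemize}
\item[(H$_a$)] With respect to a positive Radon measure $\mu$ of full support, $P_t$ has a symmetric
kernel $p_t(x,y)$ that is continuous in $(t,x,y)$. For each compact $K$ we have
$p_t(x,y)\le C_K(1+t^{-a})$ when $x,y\in K$ and $t>0$.
\end{itemize}

\section{Test Functions}

For open $\Omega\subset X$, the space $\D(\Omega)$ of \emph{test functions} consists of the smooth
functions with compact support in $\Omega$. We partition functions in two stages. First we construct
an extension operator that is exact but loses a fixed number of derivatives. Then we construct an
approximate multiplication operator that loses no derivatives, but localizes only up to a smooth
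error. The first operator can remove the error made by the second, because on such errors the loss
is harmless.

\begin{lemma}\label{extension}
Let $K\subset U$ with $K$ compact and $U$ open. There is a continuous linear map
$\Lambda:C^\infty(U)\to C^\infty(X)$ such that $\Lambda u=u$ on $K$.
\end{lemma}

\begin{proof}
Let $L\subset U$ be a compact neighborhood of $K$, and take $\delta_j$ from Lemma~\ref{exit}(b) for
$L$. Put $K_j=K^{s_j}$ with $s_j=2\sum_{i\ge j}\delta_i$, and fix $j_0\ge1$ with $K_{j_0}\subset L$.
For $j\ge j_0$ choose $\eta_j$ supported in $K_j$ and equal to $1$ on $(K_{j+1})^{\delta_j}$. Define
smooth functions on $U$ by
\[
 e_{j_0}=u,\qquad e_{j+1}=e_j-Q_j(\eta_je_j).
\]

Fix $k$ and let $a_{j,l}=t_j^l\sup_{K_j}|\Delta^le_j|$ and $N_j=\max_{l\le k}2^{kl}a_{j,l}$. Below,
$o(1)$ denotes a quantity bounded by a null sequence that is independent of $u$.
By~\eqref{commute}, on $K_{j+1}$ we have
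\[
 t_j^l\Delta^le_{j+1}=t_j^l\bigl(\Delta^le_j-Q_j(\eta_j\Delta^le_j)\bigr)+o(1)N_j,\qquad l\le k.
\]
When $l<k$ we apply the first-order case of~\eqref{expand} to $\Delta^le_j$, and when $l=k$ we use
the triangle inequality. With $c=1+\|\theta\|_1+\|\theta_1\|_{L^1(0,\infty)}$, the result is
\[
 a_{j+1,l}\le c\,a_{j,l+1}+o(1)N_j\quad(l<k),\qquad a_{j+1,k}\le c2^{-k}a_{j,k}+o(1)N_j.
\]
Thus $N_{j+1}\le(c2^{-k}+o(1))N_j$, and so $N_j\le C_k(2c\,2^{-k})^j|u|_{k,L}$.

The important point is that $c$ does not depend on $k$. Fix an integer $k_0$ with $2^{k_0}\ge4c$.
Replacing $k$ by $k+k_0$ in the last estimate gives
\[
 \sup_{K_j}|e_j|\le C_k\,t_j^{k+1}|u|_{k+k_0,L}\qquad\text{for all $k$.}
\]
By~\eqref{derivs}, the series $\Lambda u=\sum_{j\ge j_0}Q_j(\eta_je_j)$ converges in every norm
$|\cdot|_k$. Since $\Delta$ is closed the sum is smooth, and $|\Lambda u|_k\le C_k|u|_{k+k_0,L}$. On
$K$ we have $u-\Lambda u=\lim e_j=0$.
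\end{proof}

\begin{corollary}\label{fill}
Let $S\subset V$ with $S$ compact and $V$ open. There is a compact $H$ with $S\subset H\subset V$,
and a continuous linear map $\Gamma:C^\infty(X\setminus S)\to C^\infty(X)$, such that $\Gamma u=u$
outside $H$.
\end{corollary}

\begin{proof}
Choose $r$ so that $H=S^{2r}$ is a compact subset of $V$. Take $\Lambda$ for the compact set
$\{r\le d(\cdot,S)\le2r\}\subset X\setminus S$, with $\Lambda=0$ if this set is empty. Let $\Gamma u$
be $\Lambda u$ where $d(\cdot,S)<2r$, and $u$ where $d(\cdot,S)>r$.
\end{proof}

Our replacement for multiplication by a compactly supported Lipschitz function $\chi$ is
\[
 \Pi_\chi f=\sum_{j\ge0}A_j(\chi D_jf),\qquad f\in C_c(X).
\]

\begin{lemma}\label{para}
The series converges locally uniformly. For every $k$ and every compact $K$ the following hold, with
constants independent of $f$.
\begin{itemize}
\item[(a)] If $L$ is a compact neighborhood of $S=\sppt(\chi)$ and $f$ is $C^k$ near $L$, then
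$\Pi_\chi f\in C^k(X)$ and $|\Pi_\chi f|_{k,K}\le C(|f|_{k,L}+\|f\|)$.
\item[(b)] If $\chi$ equals a constant $c$ on an open set $W\supset K$, then $\Pi_\chi f-cf$ is smooth
on $W$ and $|\Pi_\chi f-cf|_{k,K}\le C\|f\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (a), whose case $k=0$ includes the convergence. Let $B=|f|_{k,L}+\|f\|$. Choose $r$ with
$S^{3r}\subset L$, and $\eta$ supported in $L$ and equal to $1$ on $S^{2r}$. For $l\le k$,
\begin{equation}\label{partialsum}
 \Delta^l\sum_{j<J}A_j(\chi D_jf)=\chi\Delta^lQ_J^2f+\sum_{j<J}[\Delta^lA_j,\chi]D_jf,
\end{equation}
where the bracket is a commutator. Apply Lemma~\ref{taylor} to $\eta f$, and \eqref{derivs}
and~\eqref{offdiag} to $(1-\eta)f$. Because $r$ is fixed, all errors at time $t$ are $O(t^\infty)B$.
From~\eqref{commute} with $\psi=\theta*\theta$ we find that $\chi\Delta^lQ_J^2f\to\chi\Delta^lf$
uniformly. From~\eqref{expand} with $\psi=\beta$ we find
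\begin{equation}\label{jackson}
 \sup_{S^r}|D_jf|\le Ct_j^kB.
\end{equation}

For $j\ge1$, $g\in\mathcal B$ and $x\in K$,
\[
 [\Delta^lA_j,\chi]g(x)=(-t_j)^{-l}\int_0^\infty\alpha^{(l)}(s)\,
 \EE_x\bigl[(\chi(Y_{st_j})-\chi(x))\,g(Y_{st_j})\bigr]\,ds.
\]
The expression inside the expectation vanishes unless $x$ or $Y_{st_j}$ is in $S$, in which case
either $Y_{st_j}\in S^r$ or $\tau_r\le st_j$. The Lipschitz condition, \eqref{jackson} and
Lemma~\ref{exit}(a) therefore give
\[
 \sup_K\bigl|[\Delta^lA_j,\chi]D_jf\bigr|
 \le CB\int_0^\infty|\alpha^{(l)}(s)|\,\rho_K(st_j)\,ds+O(t_j^\infty)\|f\|.
\]
By~\eqref{dini} the sum of these bounds is at most $CB$. The term $j=0$ is at most $C\|f\|$.
Hence~\eqref{partialsum} converges uniformly on $K$ for each $l\le k$, and (a) follows because
$\Delta$ is closed.

For (b), write $\Pi_\chi f-cf=\sum_jA_j((\chi-c)D_jf)$. By \eqref{derivs} and~\eqref{offdiag}, the
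$j$th term is $O(t_j^\infty)\|f\|$ in each seminorm of $C^\infty(W)$.
\end{proof}

\begin{theorem}\label{partition}
Let $\mathcal U$ be an open cover of an open set $\Omega\subset X$. There are compact sets
$L_i\subset\Omega$, locally finite in $\Omega$ and each contained in a member of $\mathcal U$, and
linear maps $E_i:C(\Omega)\to C_c(\Omega)$, such that
\[
 \sum_iE_iu=u,\qquad\sppt(E_iu)\subset L_i.
\]
For every $k\ge0$ the map $E_i$ preserves $C^k(\Omega)$, and
\begin{equation}\label{partitionest}
 |E_iu|_k\le C_{i,k}\,|u|_{k,L_i}.
\end{equation}
\end{theorem}

\begin{proof}
Call a linear map on $C(\Omega)$ \emph{smoothing on $W$} if it is continuous into $C^\infty(W)$,
where $C(\Omega)$ has the topology of locally uniform convergence. By paracompactness, $\Omega$ has a
locally finite cover by open sets $V_i$ with compact closure in $\Omega$, such that for each $i$ the
union of those $V_n$ that meet $V_i$ lies in a member of $\mathcal U$. Take a Lipschitz partition of
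unity $\chi_i$ with compact supports $S_i\subset V_i$, and $\eta_i\in C_c(V_i)$ equal to $1$ near
$S_i$. Let $\Gamma_i$ be given by Corollary~\ref{fill} for $S_i\subset V_i$, and set
\[
 B_iu=\Pi_{\chi_i}(\eta_iu),\qquad M_iu=B_iu-\Gamma_i\bigl(B_iu|_{X\setminus S_i}\bigr).
\]
By Lemma~\ref{para}(b), $B_i$ is smoothing on $X\setminus S_i$. Thus $M_i$ is well defined and
$M_i-B_i$ is smoothing on $X$. Together with Lemma~\ref{para}(a) this provides a compact $H_i$ with
$\sppt(\eta_i)\subset H_i\subset V_i$ such that
\[
 \sppt(M_iu)\subset H_i,\qquad|M_iu|_k\le C_{i,k}|u|_{k,H_i}\quad\text{for }u\in C^k(\Omega).
\]

We claim that $R=I-\sum_iM_i$ is smoothing on $\Omega$. Let $W$ be open with compact closure in
$\Omega$, and let $\sum'$ denote summation over the finitely many $i$ for which $V_i$ meets $W$.
Choose $\eta\in C_c(\Omega)$ equal to $1$ on these $V_i$, and put $\chi=\sum'\chi_i$. For these $i$
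the function $(\eta-\eta_i)u$ vanishes near $S_i$. By Lemma~\ref{para}(a), $\sum'M_iu$ therefore
differs from
\[
 {\sum}'\,\Pi_{\chi_i}(\eta u)=\Pi_\chi(\eta u)
\]
by a smoothing map. Since $\chi=\eta=1$ on $W$, the claim follows from Lemma~\ref{para}(b).

As $R$ takes continuous functions to smooth ones, we may split it using ordinary multiplication.
Define
\[
 E_iu=M_iu+R(\chi_iu),\qquad L_i=\bigcup\{H_n:H_n\cap H_i\ne\emptyset\}.
\]
The $L_i$ are compact and locally finite, and each lies in a member of $\mathcal U$. The function
$R(\chi_iu)=\chi_iu-\sum_nM_n(\chi_iu)$ is supported in $L_i$, so the claim gives
$|R(\chi_iu)|_k\le C_{i,k}\|\chi_iu\|$. This proves~\eqref{partitionest}. Finally
$\sum_iR(\chi_iu)=Ru$ by continuity, whence $\sum_iE_iu=u$.
\end{proof}

\begin{corollary}\label{cutoff}
Let $K\subset\Omega$ be compact. There is a linear map $M:C(\Omega)\to C_c(\Omega)$, continuous on
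every $C^k(\Omega)$, such that $Mu=u$ near $K$. Each $u\in C_c(\Omega)$ is a uniform limit of test
functions supported in a fixed compact subset of $\Omega$.
\end{corollary}

\begin{proof}
Let $M$ be the sum of those $E_i$ for which $L_i$ meets $K$. If $u$ is supported in $K$ then the other
$E_iu$ vanish by~\eqref{partitionest}, so $MQ_ju\to Mu=u$.
\end{proof}

\section{Distributions}

The definitions are those of~\cite{RS}.

\begin{definition}
A \emph{distribution} $T\in\D'(\Omega)$ is a linear functional on $\D(\Omega)$ such that for each
compact $K\subset\Omega$ there are $m$ and $C$ with $|T\phi|\le C|\phi|_m$ whenever
$\sppt(\phi)\subset K$. It has \emph{order at most $m$} if this $m$ serves for all $K$. We set
$(\Delta T)\phi=T(\Delta\phi)$. We say $T$ \emph{vanishes} on an open set $U$ if it annihilates
$\D(U)$, and $\sppt(T)$ is the set of points of $\Omega$ having no neighborhood on which $T$ vanishes.
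\end{definition}

The next statement looks formal, but Theorem~\ref{sharpdini} shows that it can fail without (D).

\begin{lemma}\label{support}
A distribution $T$ vanishes on $\Omega\setminus\sppt(T)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{partition} to $\Omega\setminus\sppt(T)$, covered by the open sets on which $T$
vanishes. A test function $\phi$ on this set is the finite sum of the $E_i\phi$, and $TE_i\phi=0$.
\end{proof}

By Corollary~\ref{cutoff}, the Radon measures embed in $\D'(\Omega)$. Under (H$_a$) we identify a
locally integrable $f$ with $f\mu$. The two meanings of $\Delta u$ then agree for $u\in C^1(\Omega)$.
Indeed, if $\phi\in\D(\Omega)$ and $\eta\in C_c(\Omega)$ is $1$ near $\sppt(\phi)$, symmetry gives
\[
 \int\phi\,(P_t-I)(\eta u)\,d\mu=\int\eta u\,(P_t-I)\phi\,d\mu.
\]
Dividing by $t$ and letting $t\to0$ yields $\int\phi\Delta u\,d\mu=\int u\Delta\phi\,d\mu$.

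\section{Structure Theory}

Theorem~\ref{partition} reduces the structure theorem to a problem on compact sets, for which we need
two lemmas. The first disposes of the intermediate powers of the Laplacian, and the second converts
measures into functions.

\begin{lemma}\label{interior}
If $L$ is a compact neighborhood of the compact set $K$, then for all $u$ that are $C^m$ near $L$,
\[
 |u|_{m,K}\le C\bigl(\sup_L|u|+\sup_L|\Delta^mu|\bigr).
\]
\end{lemma}

\begin{proof}
Let $B$ be the quantity in parentheses, and take $\delta_j$ from Lemma~\ref{exit}(b) for $L$. If $j_0$
is large, the sets $K_{j_0}=K$ and $K_{j+1}=(K_j)^{2\delta_j}$ all lie in $L$. Choose $\eta_j$
supported in $K_{j+1}$ and equal to $1$ on $(K_j)^{\delta_j}$, and let
$N_j=\sum_{l\le m}t_j^l\sup_{K_j}|\Delta^lu|$. For $l<m$, apply~\eqref{expand} to $\Delta^lu$ with
$k=m-l$, and then use \eqref{commute} and~\eqref{derivs}. On $K_j$ this gives
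\[
 t_j^l\Delta^lu=(-1)^l\theta^{(l)}[t_j](\eta_ju)-t_j^m\theta_{m-l}[t_j](\eta_j\Delta^mu)+o(1)N_{j+1},
\]
where the bound on $o(1)$ is independent of $u$ and $j_0$. We may therefore fix $j_0$ so that
$N_j\le CB+\frac12N_{j+1}$ for all $j\ge j_0$. Since $N_j$ is bounded, iteration gives
$N_{j_0}\le2CB$.
\end{proof}

\begin{lemma}\label{measures}
Assume \textup{(H$_a$)}. Let $\nu$ be a measure with compact support $S$, let $V\supset S$ be open,
and let $l\ge1$. Then $\nu=\Delta^lf+g$ in $\D'(X)$, where $g\in\D(V)$ and $f\in L^1(\mu)$ has compact
support in $V$. If $l>a$ then $f$ is continuous.
\end{lemma}

\begin{proof}
For $\psi\in\mathcal S_+$ and $t\le1$, the operator $\psi[t]$ has a continuous symmetric kernel that
is $O(t^{-a})$ on compact sets. Integrating this kernel against $\nu$ defines a continuous function
$\psi[t]\nu$, which is locally $O(t^{-a})$ and has $L^1$ norm at most $\|\psi\|_1|\nu|(X)$.
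Approximate $\nu$ weakly by continuous functions with bounded $L^1$ norms and supports in a fixed
compact set. Their images under $\psi[t]$ and $\psi^{(k)}[t]$ converge locally uniformly. As $\Delta$
is closed, $\psi[t]\nu$ is smooth and satisfies~\eqref{derivs}. Set
\[
 F=\sum_{j\ge1}t_j^l\,\beta_l[t_j]\nu.
\]
This converges in $L^1$, and locally uniformly if $l>a$. Applying $\Delta^l$ to the $j$th term gives
$D_j\nu$, and $Q_j\nu\to\nu$ as distributions. Hence $\nu=\Delta^lF+Q_1\nu$.

We next show that $F$ is smooth off $S$. Let $K$ be compact, with a compact neighborhood $L$ disjoint
from $S$, and let $u=\psi[t]\nu$ with $\psi\in\mathcal S_+$. Then $|u|_{1,L}=O(t^{-a-1})$, while
symmetry and~\eqref{offdiag} give
\[
 \|u\|_{L^1(L)}\le\int_S|\psi|[t]1_L\,d|\nu|=O(t^\infty).
\]
Use the first-order case of~\eqref{expand} for $\theta$ at a time $h\le1$, with $\eta$ supported in
$L$ and equal to $1$ near $K$. It shows that
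\[
 \sup_K|u|\le Ch^{-a}\|u\|_{L^1(L)}+Ch\,|u|_{1,L}.
\]
Taking $h=t^{N+a+1}$ with $N$ arbitrary, we obtain $\sup_K|u|=O(t^\infty)$. With $\psi=\beta_l^{(k)}$
this proves that the series for $F$ converges in $C^\infty(X\setminus S)$.

Now take $\Gamma$ and $H$ from Corollary~\ref{fill}, and put $v=\Gamma(F|_{X\setminus S})$, $f=F-v$
and $g=\Delta^lv+Q_1\nu$. Then $\nu=\Delta^lf+g$ and $g$ is smooth. Both $\nu$ and $f$ vanish outside
$H$, so $g$ does too.
\end{proof}

\begin{theorem}\label{structure}
Assume \textup{(F)} and \textup{(D)}. Let $\Omega\subset X$ be open, let $T\in\D'(\Omega)$, and let
$W\subset\Omega$ be any open set containing $\sppt(T)$. There are integers $m_i\ge0$ and compact sets
$K_i\subset W$, locally finite in $\Omega$, for which the following hold.
\begin{itemize}
\item[(a)] $T=\sum_i(\Delta^{m_i}\nu_i+\sigma_i)$, where $\nu_i$ and $\sigma_i$ are Radon measures
supported in $K_i$.
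\item[(b)] Under \textup{(H$_a$)} the $\sigma_i$ may be taken to be smooth functions. Moreover, with
$n=\lfloor a\rfloor+1$,
\[
 T=\sum_i\bigl(\Delta^{m_i+n}f_i+g_i\bigr),
\]
where $f_i$ is continuous, $g_i$ is smooth, and both are supported in $K_i$.
\item[(c)] If $T$ has order at most $m$, we may take every $m_i=m$. Thus $T$ has order at most $m$ if
and only if $T=\Delta^m\nu+\sigma$ for Radon measures $\nu,\sigma$ on $\Omega$ supported in $W$. Under
\textup{(H$_a$)} such a $T$ equals $\Delta^{m+n}f+g$, with $f$ continuous, $g$ smooth, and both
supported in $W$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{partition} to the cover $\{W,\Omega\setminus\sppt(T)\}$ and let
$T_i\phi=T(E_i\phi)$. For each test function only finitely many $E_i\phi$ are nonzero, so
$T=\sum T_i$. By Lemma~\ref{support} we may discard all $i$ except those with $L_i\subset W$. Choose
$r_i>0$ tending to zero so that $K_i=(L_i)^{2r_i}$ is a compact subset of $W$. These sets are still
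locally finite. Put $L_i'=(L_i)^{r_i}$.

Let $m_i$ be any integer such that $|T\phi|\le C|\phi|_{m_i}$ for test functions supported in $L_i$.
By~\eqref{partitionest} and Lemma~\ref{interior}, for \emph{all} $\phi\in\D(\Omega)$,
\[
 |T_i\phi|\le C|E_i\phi|_{m_i}\le C|\phi|_{m_i,L_i}
 \le C\bigl(\sup_{L_i'}|\phi|+\sup_{L_i'}|\Delta^{m_i}\phi|\bigr).
\]
So $T_i\phi$ is a bounded linear function of the pair $(\phi,\Delta^{m_i}\phi)\in C(L_i')^2$. The
Hahn--Banach and Riesz theorems give measures $\sigma_i,\nu_i$ on $L_i'$ with
$T_i=\Delta^{m_i}\nu_i+\sigma_i$. This is (a).

For (b) we use Lemma~\ref{measures} with $V$ the interior of $K_i$. Applying it to $\nu_i$ with $l=n$
and to $\sigma_i$ with $l=m_i+n$ gives $T_i=\Delta^{m_i+n}f_i+g_i$. Applying it to $\sigma_i$ with
$l=m_i$ lets us absorb all but a smooth part of $\sigma_i$ into the term $\Delta^{m_i}\nu_i$; if
$m_i=0$ we simply absorb all of it.

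For (c), take $m_i=m$ and add up the locally finite sums. Conversely, $\Delta^m\nu+\sigma$ clearly has
order at most $m$.
\end{proof}

\begin{remark}
Once supports are prescribed, a term with no Laplacian cannot be avoided. If $\nu$ has compact support
then $\Delta\nu$ annihilates every test function that is $1$ near that support, whereas a Dirac mass
does not.
\end{remark}

\section{Distributions on fractals}

Suppose that $Y$ is the diffusion of a regular, strongly local Dirichlet form $(\DF,\F)$ on
$L^2(\mu)$, and that (F) and (D) hold. We first confirm that our smooth functions are the customary
ones.

\begin{lemma}\label{weak}
For $u,f\in C(U)$, we have $\Delta u=f$ if and only if $u\in\F_{\mathrm{loc}}(U)$ and
$\DF(u,v)=-\int fv\,d\mu$ for all $v\in\F\cap C_c(U)$.
\end{lemma}

\begin{proof}
Suppose $\Delta u=f$. By Corollary~\ref{cutoff} we may assume that $U=X$ and $u$ has compact support.
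Letting $V$ increase to $X$ in~\eqref{dynkinformula} gives $P_tu-u=\int_0^tP_sf\,ds$. So $u$ is in the
domain of the $L^2$ generator, which maps it to $f$.

Conversely, assume the weak equation and let $V$ be open with compact closure in $U$. Choose
$\tilde u\in\F\cap C_c(X)$ and $h\in C_c(X)$ equal to $u$ and $u-f$ on $V$. The bounded continuous
function $z=\tilde u-Gh$ satisfies $\DF(z,v)+\int zv\,d\mu=0$ for $v\in\F\cap C_c(V)$. Such a function
obeys $z(x)=\EE_x[e^{-\tau}z(Y_\tau)]$ almost everywhere, where $\tau$ is the exit time from $V$
\cite[Theorems~4.3.1 and~4.4.3]{FOT}. By the Markov property,
$|e^{-t}P_tz(x)-z(x)|\le2\|z\|\PP_x(\tau\le t)$ almost everywhere. Lemma~\ref{exit}(a) and continuity
give $\Delta z=z$ on $V$. Hence $\Delta u=z+Gh-h=f$ there.
\end{proof}

\subsection*{Sierpinski Carpets}
On a generalized Sierpinski carpet, bounded or unbounded, the Hausdorff measure satisfies
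$\mu(B(x,r))\le Cr^{d_f}$. The Brownian motion is conservative and has a continuous symmetric kernel
with
\[
 p_t(x,y)\le Ct^{-d_s/2}\exp\Bigl(-c\bigl(d(x,y)^{d_w}/t\bigr)^{1/(d_w-1)}\Bigr),\qquad
 p_t(x,x)\ge ct^{-d_s/2}
\]
for $t\le1$, where $d_w\ge2$ and $d_s=2d_f/d_w$ \cite{BB,BBKT}. Integrating the upper bound gives
$\rho_K(t)\le Ct^{1/d_w}$. So (F), (D) and (H$_a$) hold with $a=d_s/2$.

\begin{corollary}\label{carpet}
Theorems~\ref{partition} and~\ref{structure} hold on every open subset of a generalized Sierpinski
carpet, with $n=\lfloor d_s/2\rfloor+1$. For planar carpets $n=1$.
\end{corollary}

Our hypotheses also pass to the product of independent diffusions, with the exponents $a$ adding. In
that case order is measured using the generator of the product process.

\subsection*{P.C.F. Fractafolds}
Let $X$ be a fractafold as in~\cite{RS}. It is a connected, locally finite union of copies of a
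p.c.f.\ fractal, glued at boundary points. The fractal has a regular harmonic structure with
resistance factors $r_i<1$ and a self-similar measure with weights $\mu_i$. The energy and measure of
each copy may be multiplied by arbitrary positive constants. We take $\F$ to be the closure of the
compactly supported functions of finite energy. The topology is induced by the metric
\[
 d(x,y)=\sup\bigl\{|v(x)-v(y)|:v\in\F,\ \DF(v,v)+\|v\|_2^2\le1\bigr\}.
\]

\begin{corollary}\label{pcf}
Theorems~\ref{partition} and~\ref{structure} hold on every open subset of $X$, with $n=1$. If $X$ is
not compact, then $T\in\D'(X)$ has order at most $m$ if and only if $T=\Delta^m\nu$ for a single Radon
measure $\nu$, and in that case $T=\Delta^{m+1}f$ for a single continuous $f$.
\end{corollary}

\begin{proof}
Constants will depend on a compact set $K$ containing $x$. If $x$ and $y$ lie in a cell with address
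$w$, then $|v(x)-v(y)|^2\le Cr_w\DF(v,v)$ \cite[Chapter~3]{Ki}. Choose $b>0$ with $\mu_i\ge r_i^b$ for
all $i$, and let $a=b/(b+1)<1$. Averaging in $y$ over a cell with $r_w$ comparable to $t^{1-a}$ gives
\begin{equation}\label{nash}
 |v(x)|^2\le Ct^{-a}\bigl(t\DF(v,v)+\|v\|_2^2\bigr),\qquad t\le1.
\end{equation}
Thus points have positive capacity, and the diffusion is defined from every point. Applied to
$v=P_tf$, these two inequalities show that $f\mapsto P_tf(x)$ is a functional on $L^2$ of norm at most
$Ct^{-a/2}$ that depends continuously on $x$. This gives (F) and (H$_a$).

To check (D), take a $k$-cell containing $x$. Let $g$ be piecewise harmonic at level $k$, equal to $1$
at the vertices of this cell and to $0$ at all other vertices of level $k$. There are $\lambda<1<A$
such that $g$ is supported within distance $C\lambda^k$ of $x$ and $\DF(g,g)\le CA^k$. For $s\le t$,
the spectral theorem shows that $v=g-P_sg$ has $\DF(v,v)\le\DF(g,g)$ and $\|v\|_2^2\le t\DF(g,g)$.
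Since $\PP_x(Y_s\notin\sppt(g))\le v(x)$, we deduce from~\eqref{nash} that
\[
 \rho_K(t)\le C\lambda^k+C(t^{1-a}A^k)^{1/2}.
\]
Choosing $A^k$ comparable to $t^{-(1-a)/2}$ bounds $\rho_K(t)$ by a positive power of $t$.

For the last assertion we must remove the smooth term in Theorem~\ref{structure}. It suffices to solve
$\Delta v=g$ for every continuous $g$ on $X$, and iterate. Solve the Dirichlet problem on each copy of
the fractal. The Laplacian of the resulting function differs from $g$ by point masses at the boundary
points of the copies. On functions that are harmonic in each copy, $\Delta$ acts by a symmetric matrix
indexed by these points, with finitely many nonzero entries in each row. This matrix is injective on
finitely supported vectors, because a vector in its kernel has zero energy and $X$ is connected and
noncompact. Its algebraic transpose, which is the same matrix acting on all vectors, is therefore
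surjective. So the point masses can be canceled.
\end{proof}

\section{Sharpness}

We first show that the exponent $n$ in Theorem~\ref{structure} is the least possible whenever the heat
kernel bound is attained. In particular it is optimal on every generalized Sierpinski carpet.

\begin{theorem}\label{sharpn}
Assume \textup{(H$_a$)}, and suppose $p_t(x,x)\ge ct^{-a}$ for some $x$, some $c>0$ and all $t\le1$.
If the Dirac mass at $x$ equals $\Delta^nf+g$ with $n\ge1$ and $f,g\in C_c(X)$, then $n>a$.
\end{theorem}

\begin{proof}
For $\phi\in\D(X)$ the function $u=G^n\phi$ is smooth, and $\Delta^nu=(G-I)^n\phi$. By
Corollary~\ref{cutoff} some test function equals $u$ near $x$ and near the supports of $f$ and $g$.
Since $G$ is a contraction on $L^1$,
\[
 |G^n\phi(x)|=\Bigl|\int(f\Delta^nu+gu)\,d\mu\Bigr|\le\bigl(2^n\|f\|+\|g\|\bigr)\|\phi\|_{L^1}.
\]
This extends to $\phi\in C_c(X)$ by density. So $y\mapsto\int_0^\infty t^{n-1}e^{-t}p_t(x,y)\,dt$ is
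essentially bounded. It is lower semicontinuous, hence finite at $y=x$, which forces $n>a$.
\end{proof}

We now drop (D). The example is planar Brownian motion stopped on a slit, with the origin replaced by
a circle toward which the rest of the space spirals. The slit stops the process before it can move far
along the spiral, but it has no effect on odd functions, which remain differentiable at the origin.
The space is compact, so we may take $\Delta$ to be the generator of $P_t$ on $C(X)$ and
$\D(X)=\bigcap_k\dom(\Delta^k)$. On compact spaces satisfying (D) this agrees with our earlier
definition.

\begin{theorem}\label{sharpdini}
There is $c>0$ with the following property. Let $\omega:(0,1]\to(0,1]$ be nondecreasing, with
$\omega(0+)=0$ and $\int_0^1\omega(t)\,dt/t=\infty$. Then there is a diffusion on a compact metric
space $X$ that satisfies \textup{(F)} and $\rho_X(t)\le C(\omega(t)+t^c)$ for $t\le1$, and that has a
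nonzero distribution of order at most $1$ with empty support. In particular the conclusions of
Theorems~\ref{partition} and~\ref{structure}\textup{(a)} fail.
\end{theorem}

\begin{proof}
Let $\gamma(r)=\int_r^1\omega(s^8)\,ds/s$, which tends to infinity as $r\to0$. With the Euclidean
metric of $\mathbb C^2$, set
\[
 X=\bigl\{(z,e^{i\gamma(|z|)}):0<|z|\le1\bigr\}\cup\Sigma,\qquad\Sigma=\{0\}\times\{|\zeta|=1\}.
\]
We label the points of $X\setminus\Sigma$ by $z$. From such a point the process is planar Brownian
motion $Z_t$, with generator $\nabla^2$, stopped on reaching $[0,1]$ or the unit circle. Almost surely
it does not hit $0$. Points of $\Sigma$ do not move.

Let $\xi=\sup_s\bigl|\log|Z_s|-\log|z|\bigr|$. The process $\log Z_s$ is a time change of a Brownian
motion, stopped no later than its exit from a horizontal strip of width $2\pi$. So $\xi$ has an
exponential tail, uniformly in $z$. For all $s$,
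\begin{equation}\label{spiral}
 |Z_s|\le|z|e^\xi,\qquad
 \bigl|\gamma(|Z_s|)-\gamma(|z|)\bigr|\le\xi\,\omega\bigl(1\wedge(|z|e^\xi)^8\bigr).
\end{equation}
Hence the diameter of the whole path tends to zero in probability as $z\to0$, and $P_tf$ is continuous
at points of $\Sigma$ for $f\in C(X)$. Continuity elsewhere follows from the Feller property of
Brownian motion stopped on leaving the slit disk, which is a regular domain, because the chance of
approaching $0$ closely is small locally uniformly in $z\ne0$. This proves (F).

In time $t$ the mean displacement of the first coordinate is $O(t^{1/2})$. Consider the second. If
$|z|\le t^{1/4}$, then $\xi\le\frac18\log(1/t)$ outside an event of probability $O(t^c)$, for an
absolute $c\in(0,\frac18]$. Outside that event \eqref{spiral} bounds the displacement by
$\xi\omega(t)$. If $|z|>t^{1/4}$, then $\sup_{s\le t}|Z_s-z|\le\frac12t^{3/8}$ outside an event of
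probability $O(t^{1/4})$. Outside that event $\log|Z_s|$, and hence $\gamma(|Z_s|)$, changes by
$O(t^{1/8})$. This proves the bound on $\rho_X$.

For $u\in\dom(\Delta)$ let $v(z)=u(z)-u(\bar z)$ and $v(0)=0$. The points labeled $z$ and $\bar z$ are
within distance $2|z|$, so $v$ is continuous on the disk. It is odd under conjugation. Off the real
axis, Dynkin's formula shows that $\nabla^2v$, in the classical weak sense, is an odd function bounded
by $2\|\Delta u\|$. The Newtonian potential of this function is odd and continuously differentiable,
and it differs from $v$ by a function that is harmonic in the disk, by Schwarz reflection. Therefore
\[
 Tu=\lim_{r\downarrow0}\frac{u(ir)-u(-ir)}r
\]
exists and satisfies $|Tu|\le C|u|_1$. The function $h=\operatorname{Im}z$ has $P_th=h$, so it is a
test function, and $Th=2$.

Suppose that $u$ vanishes near a point $(0,\zeta)\in\Sigma$. There are $r_k\to0$ with
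$e^{i\gamma(r_k)}=\zeta$, so $u(\pm ir_k)=0$ for large $k$, and $Tu=0$. Every point of $X$ has a
neighborhood that omits a point of $\Sigma$, and $T$ vanishes on that neighborhood. Thus
$\sppt(T)=\emptyset$. Either the proof of Lemma~\ref{support} or Theorem~\ref{structure}(a) with
$W=\emptyset$ would now give $T=0$.
\end{proof}

For example, the bound $\rho_K(t)=O((\log\frac1t)^{-p})$ implies the structure theorem for all
diffusions satisfying (F) exactly when $p>1$. The diffusion just constructed is not symmetric, and we
do not know whether (D) can be weakened for symmetric diffusions. We also leave open the explicit
description of point-supported distributions on carpets, which would be the analogue
of~\cite[Section~6]{RS}.

\end{document}
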